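\documentclass[12pt,twoside]{article}
\usepackage{amssymb,latexsym,amsthm,amsmath}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\diag}{\textup{diag}}
\newcommand{\gal}{\textup{Gal}}
\newcommand{\Nrd}{\textup{Nrd}}
\newcommand{\Ind}{\textup{Ind}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newenvironment{pf}{\par\noindent{\bf Proof :} }{\qed\par\vskip2mm}

\begin{document}
\title{\bf Real and Strongly Real Elements in Adjoint Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple adjoint group over a field $k$. Singh and Thakur proved that if $k$ is perfect and $-1$ lies in the Weyl group $W$, then every strongly regular $k$-real element is a product of two involutions in $G(k)$. We determine how far this theorem extends. We prove it over every field for all regular elements whose semisimple part has connected centralizer, and for all semisimple elements with connected quasi-split centralizer. We then find, in each characteristic other than $2$, the simple types for which $k$-real implies strongly $k$-real in all adjoint forms over all fields. For strongly regular elements they are the types with $-1\in W$. For regular elements they are $A_1,B_n,G_2,F_4,E_8$. For semisimple elements they are $A_1,B_n,G_2$. In characteristic $2$, the implication holds for regular elements exactly when $-1\in W$.
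\end{abstract}

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$. We say that $g$ {\bf inverts} $x$ if $gxg^{-1}=x^{-1}$, and that $g$ is an {\bf involution} if $g^2=1$. An element of $G(k)$ is {\bf $k$-real} if some element of $G(k)$ inverts it. It is {\bf strongly $k$-real} if some involution of $G(k)$ inverts it, or equivalently if it is a product of two involutions of $G(k)$. When $G$ is connected semisimple, an element is {\bf regular} if the dimension of its centralizer is the rank of $G$, and {\bf strongly regular} if the centralizer is a maximal torus. Regular elements need not be semisimple.

Suppose $G$ is adjoint and $-1$ belongs to its Weyl group $W$. Singh and Thakur (\cite{st2}, Theorem 2.1.2) proved that over a perfect field of characteristic not $2$, strongly regular $k$-real elements are strongly $k$-real. The same conclusion is known for all elements of odd orthogonal groups (Wonenburger \cite{w}) and for semisimple elements in type $G_2$ (\cite{st1}). Bose \cite{bo} studied the question for certain forms of $F_4$. Over an algebraically closed field of characteristic not $2$, every element of a simple group is inverted by an involutory automorphism (Burness, Guralnick and Saxl \cite{bgs}, Section 3). These results raise two questions. Can ``strongly regular'' be replaced by ``regular'' or by ``semisimple''? Can the hypothesis on $W$ be dropped? In this paper we answer both, for every simple type.

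We first extend the theorem. Let $k$ be any field and let $-1\in W$. If $x$ is regular and its semisimple part has connected centralizer, we prove that every element inverting $x$ is an involution (Theorem~\ref{regular}). This covers all regular elements in types $G_2$, $F_4$ and $E_8$, and all regular elements in characteristic $2$ (Corollary~\ref{allregular}). We also prove that a $k$-real semisimple element with connected quasi-split centralizer is strongly $k$-real (Theorem~\ref{quasisplit}).

In later sections we show that the hypotheses are needed. For each type with $-1\notin W$ there is a strongly regular counterexample over every non-archimedean local field (Theorem~\ref{nominus}). In types $C_n$ ($n\geq3$), $D_{2m}$ ($m\geq2$) and $E_7$ there are regular semisimple counterexamples (Theorem~\ref{disconnected}). In type $D_{2m}$ they exist over $\QQ$ and over every $\QQ_p$ (Proposition~\ref{arith}). In types $F_4$ and $E_8$ there are semisimple counterexamples (Theorems~\ref{f4} and \ref{e8}). The outcome is the following table (Theorem~\ref{main}). It lists the types for which $k$-real implies strongly $k$-real in all adjoint forms over all fields of a given characteristic other than $2$.
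\begin{center}
\begin{tabular}{l|l}
Elements & Types\\ \hline
strongly regular & $A_1,\ B_n,\ G_2,\ F_4,\ E_8,\ C_n,\ D_{2m},\ E_7$\\
regular & $A_1,\ B_n,\ G_2,\ F_4,\ E_8$\\
semisimple & $A_1,\ B_n,\ G_2$
\end{tabular}
\end{center}
In characteristic $2$ we settle the first two rows but not the third.

The earlier work closest to our counterexamples is that of Qu\'eguiner-Mathieu and Tignol \cite{qt}. They construct classical groups which have outer automorphisms over $k$ but none of order $2$. The obstruction in Section~\ref{obstruction} refines the obstruction to reality of \cite{st2}, Section 2.2. Section~\ref{realizing} uses a standard technique from the theory of tori (see \cite{cts}).

\vskip2mm
{\bf Notation :} We write $\bar k$ for an algebraic closure of $k$, $\Z_G(x)$ for the centralizer of $x$ in $G(\bar k)$, and $x_s$ for the semisimple part of $x$ over $\bar k$. For a maximal torus $T$ we write $N(T)$ for its normalizer and $\Lambda$ for its cocharacter lattice. For adjoint $G$ this is the coweight lattice. Simple roots are numbered as in Bourbaki. The symbol $(a,b)$ denotes a quaternion algebra or its Brauer class. We often use that the rational points of a torus over an infinite field are dense.

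\section{Reality in Adjoint Groups}

In this section $G$ is a connected semisimple adjoint group over a field $k$ of any characteristic.

\subsection{Regular Real Elements}

We begin with a well known fact.

\begin{lemma}\label{chevalley}
If an automorphism $\theta$ of $G$ acts on a maximal torus $T$ by inversion, then $\theta^2=1$. In particular, every element of $N(T)$ representing $-1$ is an involution.
\end{lemma}
\begin{pf}
We work over $\bar k$. For each root $\alpha$, the automorphism $\theta$ preserves the subgroup $G_\alpha$ generated by the root groups of $\pm\alpha$. It acts there as an element of $PGL_2$ inverting the diagonal torus. Such an element is antidiagonal and has square $1$. The $G_\alpha$ generate $G$, so $\theta^2=1$. The last assertion follows because $G$ has trivial center.
\end{pf}

Let $\pi:\tilde G\to G$ be the simply connected cover. We write $g(y)$ for the conjugation action of $g\in G$ on $y\in\tilde G$.

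\begin{proposition}\label{specialize}
Suppose $-1\in W$. If $y\in\tilde G(\bar k)$ is regular and $g\in G(\bar k)$ satisfies $g(y)=y^{-1}$, then $g^2=1$.
\end{proposition}
\begin{pf}
We work over $\bar k$. Let $d$ be the dimension and $r$ the rank of $G$. Let $U\subset\tilde G$ be the open set of regular elements, and let $\chi:\tilde G\to\mathbb A^r$ be given by the fundamental characters. By Steinberg (\cite{s}, Theorems 1.5 and 8.1), $\chi$ is smooth on $U$. Hence $F=U\times_{\mathbb A^r}U$ is smooth of pure dimension $2d-r$.

Since $-1\in W$, we have $\chi(y^{-1})=\chi(y)$ for all $y$. So $\Delta=\{(y,y^{-1})\mid y\in U\}$ is a smooth closed subvariety of $F$ of dimension $d$. It is therefore locally defined in $F$ by $d-r$ equations. The set
$$E=\{(y,g)\in U\times G\mid g(y)=y^{-1}\}$$
is the inverse image of $\Delta$ under $(y,g)\mapsto(y,g(y))$. Thus each irreducible component of $E$ has dimension at least $2d-(d-r)=d+r$. The nonempty fibres of $E\to U$ are cosets of stabilizers of regular elements, so they have dimension $r$. It follows that every component of $E$ dominates $U$.

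The strongly regular elements contain a dense open subset of $G$. If $(y,g)\in E$ and $\pi(y)$ is strongly regular, then $g$ represents $-1$ in the Weyl group of the torus $\Z_G(\pi(y))$. In this case $g^2=1$ by Lemma~\ref{chevalley}. So the closed condition $g^2=1$ holds on a dense subset of $E$, and hence on $E$.
\end{pf}

\begin{theorem}\label{regular}
Let $G$ be a connected semisimple adjoint group over any field $k$, with $-1\in W$. Let $x\in G(k)$ be regular, with $\Z_G(x_s)$ connected. Then every element of $G(\bar k)$ inverting $x$ is an involution. If $x$ is $k$-real, then $x$ and all elements of $G(k)$ commuting with $x$ are strongly $k$-real.
\end{theorem}
\begin{pf}
Let $y\in\tilde G(\bar k)$ lift $x$. Then $y$ is regular. If $g$ inverts $x$, then $g(y)=zy^{-1}$ with $z$ central in $\tilde G(\bar k)$, and so $g(y_s)=zy_s^{-1}$. As $-1\in W$, there is $g'\in G(\bar k)$ with $g'(y_s)=y_s^{-1}$. The element $h=g'^{-1}g$ satisfies $h(y_s)=zy_s$, so it lies in $\Z_G(x_s)$. The morphism $h\mapsto h(y_s)y_s^{-1}$ maps the connected group $\Z_G(x_s)$ to the finite center of $\tilde G$, so it is constant. Hence $z=1$, and $g^2=1$ by Proposition~\ref{specialize}.

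Now let $g\in G(k)$ invert $x$ and let $c\in G(k)$ commute with $x$. Then $gc$ also inverts $x$. So $c=g\cdot gc$ is a product of two involutions of $G(k)$.
\end{pf}

Strongly regular elements satisfy the hypothesis, so this contains Theorem 2.1.2 of \cite{st2}.

\begin{corollary}\label{allregular}
Suppose that $G$ has type $G_2$, $F_4$ or $E_8$, or that $-1\in W$ and $k$ has characteristic $2$. Then every regular $k$-real element of $G(k)$ is strongly $k$-real.
\end{corollary}
\begin{pf}
In the proof above, connectedness served only to show that $z=1$. In types $G_2$, $F_4$ and $E_8$ the center of $\tilde G$ is trivial. In general $-1\in W$ both fixes and inverts $z$, so $z^2=1$. In characteristic $2$ this forces $z=1$.
\end{pf}

\subsection{Semisimple Elements with Quasi-split Centralizer}

\begin{theorem}\label{quasisplit}
Suppose $-1\in W$. Let $t\in G(k)$ be a $k$-real semisimple element whose centralizer $H$ is connected and quasi-split over $k$. Then $t$ is strongly $k$-real.
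\end{theorem}
\begin{pf}
Let $T\subset B$ be a maximal torus and a Borel subgroup of $H$ defined over $k$, and let $B^-$ be the opposite Borel subgroup. Then $T$ is maximal in $G$ and contains $t$. An element $g\in G(k)$ inverting $t$ normalizes $H$. All such pairs $(B,T)$ are conjugate under $H(k)$ (\cite{b}, Theorem 20.9). So we may assume that $g$ carries $(B,T)$ to $(B^-,T)$.

Let $v\in W$ be the image of $g$. Then $-v$ fixes $t$, so it belongs to the Weyl group of $H$. It also preserves the roots of $B$. Hence $v=-1$, and $g$ is an involution by Lemma~\ref{chevalley}.
\end{pf}

\subsection{An Obstruction to Strong Reality}\label{obstruction}

Let $T$ be a maximal $k$-torus of $G$. Let $v\in W$ be fixed by the Galois group, with $v^2=1$. We denote by $X_v\subset N(T)$ the coset representing $v$. Put
$$\Lambda_v=\{\lambda\in\Lambda\mid v\lambda=-\lambda\},$$
and let $S_v\subset T$ be the subtorus with cocharacter lattice $\Lambda_v$. Then $1-v$ maps $\Lambda$ to $\Lambda_v$ and $T$ to $S_v$.

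For $s\in T$ and $\dot v\in X_v$ we have $(s\dot v)^2=s\,v(s)\,\dot v^2$. So the involutions in $X_v$, if there are any, form a coset of the group $\{s\mid s\,v(s)=1\}$, whose identity component is $S_v$. In particular they form finitely many cosets of $S_v$. Each of these cosets is stable under conjugation by $T$.

For a Galois cocycle $\xi$ with values in $T$, let ${}_\xi G$ be the form of $G$ with Galois action $\sigma*g=\xi_\sigma\sigma(g)\xi_\sigma^{-1}$. It still contains the $k$-torus $T$.

\begin{lemma}\label{twist}
Let $\dot v\in X_v(k)$.
\begin{enumerate}
\item $X_v$ meets ${}_\xi G(k)$ if and only if $(1-v)\xi=0$ in $H^1(k,T)$.
\item $S_v\dot v$ meets ${}_\xi G(k)$ if and only if $(1-v)\xi=0$ in $H^1(k,S_v)$.
\end{enumerate}
\end{lemma}
\begin{pf}
We have $\sigma*(s\dot v)=\sigma(s)\,\xi_\sigma v(\xi_\sigma)^{-1}\dot v$. Thus $s\dot v$ is rational exactly when $\xi_\sigma v(\xi_\sigma)^{-1}=s\,\sigma(s)^{-1}$ for all $\sigma$.
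\end{pf}

The next lemma separates these two conditions. If $M/k$ is Galois with group $\Gamma$ and splits $T$, recall that $H^1(k,T)=H^1(\Gamma,\Lambda\otimes M^*)$.

\begin{lemma}\label{biquadratic}
Let $w$ be an involution of a lattice $\Lambda$ with $(1-w)\Lambda\not\subset2\Lambda$. Let $M$ be a Galois extension of a non-archimedean local field, with group identified with the four-group $\Gamma_2=\{\pm1,\pm w\}$. Then there is $\eta\in H^1(\Gamma_2,\Lambda\otimes M^*)$ such that $(1-w)\eta$ is zero in $H^1(\Gamma_2,\Lambda\otimes M^*)$ and nonzero in $H^1(\Gamma_2,\Lambda_w\otimes M^*)$.
\end{lemma}
\begin{pf}
The Tate--Nakayama theorem (\cite{se}, Chapter IX, Section 8) gives isomorphisms $H^1(\Gamma_2,\Lambda'\otimes M^*)\cong\hat H^{-1}(\Gamma_2,\Lambda')$, functorial in the $\Gamma_2$-lattice $\Lambda'$. Since $-1\in\Gamma_2$, the norm vanishes on $\Lambda$. So the two groups in question are
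$$\Lambda/(2\Lambda+(1-w)\Lambda)\quad\text{and}\quad\Lambda_w/2\Lambda_w.$$
Take for $\eta$ the class of any $\lambda$ with $(1-w)\lambda\notin2\Lambda$.
\end{pf}

\subsection{Groups without $-1$ in the Weyl Group}

\begin{theorem}\label{nominus}
Let $\Phi$ be an irreducible root system with $-1\notin W$, and let $k$ be a non-archimedean local field. Then some adjoint $k$-group of type $\Phi$ has a strongly regular element which is $k$-real but not strongly $k$-real.
\end{theorem}
\begin{pf}
Let $G_0$ be the split adjoint group of type $\Phi$, with a pinning. Let $w$ be the longest element of $W$, and let $\delta\neq1$ be the pinned automorphism inducing $-w$. Let $\dot w$ be the product of the standard lifts of the simple reflections along a reduced word for $w$. It does not depend on the word (\cite{sp}, Section 9.3), so it is fixed by $\delta$. Lemma~\ref{chevalley} gives $(\delta\dot w)^2=1$, and hence $\dot w^2=1$. So $\delta$ and $\dot w$ generate a group of automorphisms of $G_0$ which maps isomorphically onto $\Gamma_2=\{\pm1,\pm w\}$.

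Choose a Galois extension $M/k$ with this group and twist $G_0$ by it. We obtain a group $G$ and a maximal torus $T$, split by $M$, on whose lattice $\gal(M/k)$ acts as $\Gamma_2$. Moreover $\dot w\in G(k)$.

The automorphism $\delta$ permutes the fundamental coweights, which form a basis of $\Lambda$. So its fixed group in $T$ is connected, and the set of involutions in $X_w$ is exactly $S_w\dot w$. If $\omega$ is a fundamental coweight moved by $\delta$, then $(1-w)\omega=\omega+\delta\omega\notin2\Lambda$. By Lemma~\ref{biquadratic}, there is $\xi\in H^1(k,T)$ with $(1-w)\xi$ zero in $H^1(k,T)$ and nonzero in $H^1(k,S_w)$.

The sum of the fundamental coweights lies in $\Lambda_w$. It has trivial stabilizer in $W$ and is orthogonal to no root. Hence a nonempty open subset of $S_w$ consists of strongly regular elements. Choose $t\in S_w(k)$ in this subset. The elements inverting $t$ are those of $X_w$. By Lemma~\ref{twist}, one of them lies in ${}_\xi G(k)$, but no involution among them does.
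\end{pf}

\noindent{\bf Remark :} In type $A_n$ these groups are projective unitary groups. It is stated in \cite{st2}, Theorem 3.6.2, that real semisimple elements of a unitary group are strongly real. That statement fails over local fields of characteristic not $2$, already in dimension $2$.

Let $K=k(\sqrt a)$ and $L=k(\sqrt b)$ be distinct quadratic fields, and let $Q\not\cong(a,b)$ be a quaternion algebra. Then $Q$ contains $K$ and $L$. The elements $\lambda q\in K\otimes Q$ with $\lambda\in K$, $q\in Q$ and $N(\lambda)\Nrd(q)=1$ form the unitary group of a hermitian plane over $K$. An element $t\in L\setminus k$ of norm $1$ is inverted by those $\lambda q$ for which $q$ anticommutes with $\sqrt b$. Such elements exist because $N(K^*)N(L^*)=k^*$. If one were an involution, we would have $\lambda^2q^2=1=-\lambda\bar\lambda q^2$. Then $\bar\lambda=-\lambda$ and $q^2\in ak^{*2}$, so that $Q\cong(a,b)$.

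\section{Regular Elements with Disconnected Centralizer}

In this section we show that Theorem~\ref{regular} needs its connectedness hypothesis in types $C_n$ ($n\geq3$), $D_{2m}$ ($m\geq 2$) and $E_7$.

\subsection{Realizing Cohomology Classes}\label{realizing}

Call a module $B$ over a finite group $\Gamma$ {\bf $H^1$-trivial} if $H^1(\Gamma',B)=0$ for every subgroup $\Gamma'$. Examples are $\ZZ$ and the multiplicative group of a Galois extension with group $\Gamma$. The next lemma lets us move a class from any such module to a field of our choosing.

\begin{lemma}\label{realize}
Let $M/k_0$ be a finite Galois extension with group $\Gamma$. Let $f$ be an endomorphism of a $\Gamma$-lattice $\Lambda$, let $B$ be an $H^1$-trivial $\Gamma$-module, and let $\eta\in H^1(\Gamma,\Lambda\otimes B)$ satisfy $f\eta=0$. Then there are a finitely generated regular extension $k/k_0$, a $\Gamma$-homomorphism $\phi:(Mk)^*\to B$ and a class $\xi\in H^1(\Gamma,\Lambda\otimes(Mk)^*)$ with $f\xi=0$ and $\phi_*\xi=\eta$.
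\end{lemma}
\begin{pf}
Let $I\subset\ZZ\Gamma$ be the augmentation ideal and $\Lambda^*$ the dual lattice. For any $\Gamma$-module $B'$, cocycles with values in $\Lambda\otimes B'$ are the same as $\Gamma$-maps $I\otimes\Lambda^*\to B'$. The coboundaries are the maps which extend to $\ZZ\Gamma\otimes\Lambda^*$. Put
$$L=\big((I\otimes\Lambda^*)\oplus(\ZZ\Gamma\otimes\Lambda^*)\big)\big/\{((1\otimes f^*)m,-m)\mid m\in I\otimes\Lambda^*\}.$$
This is an extension of $\Lambda^*$ by $I\otimes\Lambda^*$, so it is a lattice. The inclusion of the first summand defines a class $\xi_L\in H^1(\Gamma,\Lambda\otimes L)$ with $f\xi_L=0$. Since $f\eta=0$, a cocycle $I\otimes\Lambda^*\to B$ representing $\eta$ extends to a $\Gamma$-map $L\to B$. This map sends $\xi_L$ to $\eta$.

Let $M(L)$ be the fraction field of the group algebra $M[L]$, and put $k=M(L)^\Gamma$. Then $k$ is the function field of a $k_0$-torus, and $Mk=M(L)$. The ring $M[L]$ is factorial with unit group $M^*\times L$. So $P=M(L)^*/(M^*\times L)$ is a direct sum of modules $\ZZ[\Gamma/\Gamma']$. As $\textup{Ext}^1_\Gamma(\ZZ[\Gamma/\Gamma'],B)=H^1(\Gamma',B)=0$, we have $\textup{Ext}^1_\Gamma(P,B)=0$. Hence the composite $M^*\times L\to L\to B$ extends to a $\Gamma$-map $\phi:M(L)^*\to B$. Take for $\xi$ the image of $\xi_L$.
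\end{pf}

\subsection{Groups of Type $C_n$, $D_{2m}$ and $E_7$}

Let $\Phi$ have type $C_n$ with $n\geq3$, type $D_n$ with $n\geq4$ even, or type $E_7$. In the first two cases let $J$ be the set of simple roots $\alpha_i$ with $i$ odd. In type $E_7$ let $J=\{\alpha_2,\alpha_5,\alpha_7\}$. The roots in $J$ are pairwise orthogonal, and $|J|\geq2$. For $J'\subset J$ we have
\begin{equation}\label{half}
\tfrac12\sum_{\alpha\in J'}\alpha^\vee\in\Lambda\iff J'=\emptyset\ \text{ or }\ J'=J.
\end{equation}
In types $C_n$ and $D_n$ this is clear from $\Lambda=\ZZ^n+\ZZ(\frac12,\ldots,\frac12)$. In type $E_7$ one pairs with $\alpha_4$ and $\alpha_6$, the only simple roots adjacent to $J$. Put
$$a=\prod_{\alpha\in J}s_\alpha,\qquad w=-a,\qquad\Gamma=\{\gamma\in W\mid\gamma(J\cup-J)=J\cup-J\}.$$
Then $-1$ and $w$ are central elements of $\Gamma$.

\begin{lemma}\label{orderfour}
There are a subgroup $\Gamma_1\subset\Gamma$, an $H^1$-trivial $\Gamma_1$-module $B_1$ and a class $\eta_1\in H^1(\Gamma_1,\Lambda\otimes B_1)$ with $(1-w)\eta_1=0$ and $2\eta_1\neq0$.
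\end{lemma}
\begin{pf}
Except in type $C_3$, we take $B_1=\ZZ$. If $\Gamma_1$ fixes no nonzero vector, then $H^1(\Gamma_1,\Lambda)=(\Lambda\otimes\QQ/\ZZ)^{\Gamma_1}$. So it suffices to find such a group $\Gamma_1$ containing $w$, and a vector $s\in\Lambda\otimes\QQ$ fixed by $\Gamma_1$ modulo $\Lambda$, with $2s\notin\Lambda$.

{\bf Case 1:} $|J|\geq3$. Let $(\beta,\beta')=(\alpha_1,\alpha_3)$ in the classical types and $(\beta,\beta')=(\alpha_5,\alpha_7)$ in type $E_7$. These roots are the ends of a subdiagram of type $A_3$ orthogonal to $J''=J\setminus\{\beta,\beta'\}$. Let $\gamma$ be the longest element of this $A_3$, multiplied by the reflections in $J''$. It interchanges $\beta$ and $-\beta'$, and negates the roots in $J''$. Put
$$\Gamma_1=\langle w,s_\beta,\gamma\rangle,\qquad s=\tfrac12\beta^\vee+\tfrac14\sum_{\alpha\in J''}\alpha^\vee.$$
Then $ws=s$, $s_\beta s-s=-\beta^\vee$ and $\gamma s-s=-\frac12\sum_{\alpha\in J}\alpha^\vee$. By (\ref{half}), $s$ is fixed modulo $\Lambda$ and $2s\notin\Lambda$. A vector fixed by $w$ lies in the span of the coroots of $J$. If it is also fixed by $s_\beta$ and $\gamma$, it is zero.

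{\bf Case 2:} $\Phi$ has type $C_4$ or $D_4$. Here $w(x_1,x_2,x_3,x_4)=-(x_2,x_1,x_4,x_3)$. Let $\Gamma_1$ be generated by $w$, the transposition of the first two coordinates, and the change of sign of the last two coordinates. It fixes no nonzero vector. The vector $s=(\frac14,\frac14,0,\frac12)$ has the required properties.

{\bf Case 3:} $\Phi$ has type $C_3$. Let $r_1,r_2,r_3$ be the reflections in the orthogonal roots $\beta_1=e_1+e_2$, $\beta_2=e_1-e_2$ and $\beta_3=2e_3$. Then $w=r_1$. Let $\Gamma_1=\langle r_1,r_2,r_3\rangle$, and put
$$k'=\QQ_2((\varpi)),\qquad(d_1,d_2,d_3)=(\varpi,-\varpi,5),\qquad M'=k'(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3}).$$
Identify $\gal(M'/k')$ with $\Gamma_1$ so that $r_i$ moves only $\sqrt{d_i}$. We take $B_1=M'^*$. Then the group to be studied is $H^1(k',T')$, where $T'$ is the $k'$-torus with cocharacter lattice $\Lambda$.

Let $U_i$ be the norm one torus of $k'(\sqrt{d_i})$, and let $N_i\subset k'^*$ be the group of norms. Roots and coroots give $k'$-homomorphisms $\beta_i:T'\to U_i$ and $\beta_i^\vee:U_i\to T'$, with $\beta_i^\vee\beta_i=1-r_i$. The map $(\beta_1,\beta_2,\beta_3)$ identifies $\Lambda$ with the vectors of even sum in $\ZZ^3$. So we have an exact sequence
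$$1\to\mu_2\to T'\to U_1\times U_2\times U_3\to1.$$
The coroot $\beta_i^\vee$ identifies its restriction over $U_i$ with the squaring sequence $1\to\mu_2\to U_i\to U_i\to1$. For the latter, $H^1(k',\mu_2)\to H^1(k',U_i)=k'^*/N_i$ is the natural projection. The next connecting map sends the class of $c$ to $(c,d_i)$.

Let $\iota:k'^*\to H^1(k',\mu_2)\to H^1(k',T')$ be the natural map. It follows that $\ker\iota=N_1N_2N_3$. It also follows that any $c_1,c_2,c_3$ with $\sum(c_i,d_i)=0$ come from a class $\eta_1\in H^1(k',T')$, and that this class satisfies $(1-r_i)\eta_1=\iota(c_i)$.

Take $(c_1,c_2,c_3)=(-1,-1,2)$. Then $\sum(c_i,d_i)=(-1,-1)+(2,5)=0$, since both algebras are division algebras over $\QQ_2$. Modulo squares, $N_1$ is generated by $-\varpi$, $N_2$ by $\varpi$, and $N_3$ by $\ZZ_2^*$. So $N_1N_2N_3$ contains $-1$ but not $2$. Since $\sum(1-r_i)=2$ on $\Lambda$, we get
$$(1-w)\eta_1=\iota(-1)=0,\qquad2\eta_1=\iota(c_1c_2c_3)=\iota(2)\neq0.$$
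This completes the proof.
\end{pf}

\begin{theorem}\label{disconnected}
Let $\Phi$ have type $C_n$ $(n\geq3)$, $D_{2m}$ $(m\geq2)$ or $E_7$. Let $\Omega$ be an algebraically closed field of characteristic not $2$. Then there are a finitely generated extension $k$ of $\Omega$ and an adjoint $k$-group of type $\Phi$ with a regular semisimple element which is $k$-real but not strongly $k$-real.
\end{theorem}
\begin{pf}
Let $G_0$ be the adjoint group of type $\Phi$ over $\Omega$, with maximal torus $T_0$. Put
$$\Theta=\{t\in T_0\mid\alpha(t)=-1\text{ for all }\alpha\in J\}.$$
As $J$ is part of a basis of the character group, $\Theta$ is a coset of the torus $S_w$. It is stable under $\Gamma$. The roots in $J\cup-J$ take the value $-1$ on $\Theta$, and all other roots are nonconstant on it.

An element of $W$ fixing $\Theta$ pointwise fixes $S_w$ pointwise. It is therefore of the form $\prod_{\alpha\in J'}s_\alpha$ with $J'\subset J$. This product multiplies each $t\in\Theta$ by $\prod_{\alpha\in J'}\alpha^\vee(-1)$. By (\ref{half}), it fixes $t$ exactly when it equals $1$ or $a$. So all $t$ in a dense open subset $\Theta^\circ$ are regular, with stabilizer $\{1,a\}$ in $W$. For such $t$, the elements inverting $t$ normalize $T_0$ and form the set $X_{-1}\cup X_w$.

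Let $k_0=\Omega(u)$. Every finite group is a Galois group over $k_0$ (\cite{h}). By Tsen's theorem, torsors under $k_0$-tori are trivial (\cite{se}, Chapter X, Section 7). The standard lifts of the simple reflections generate a finite subgroup of $N(T_0)(\Omega)$. Let $\tilde\Gamma$ be the inverse image of $\Gamma$ in this subgroup, and twist $G_0$ by a Galois extension of $k_0$ with group $\tilde\Gamma$. We obtain a $k_0$-group $G$ with a maximal torus $T$. The splitting field $M$ of $T$ has group $\Gamma$. The varieties $\Theta$, $X_{-1}$ and $X_w$ are stable under $\tilde\Gamma$, so they descend to torsors under $k_0$-tori. Hence $X_{-1}$ and $X_w$ have $k_0$-points, and we can choose a $k_0$-point $t$ in $\Theta^\circ$.

We now construct a twist of $G$. Let $\alpha\in J$ and let $\omega$ be the corresponding fundamental coweight. Then $(1-w)\omega=2\omega-\alpha^\vee$, which is not in $2\Lambda$ by (\ref{half}). Apply Lemma~\ref{biquadratic} over any local field. It gives an $H^1$-trivial module $B_2$ for $\Gamma_2=\{\pm1,\pm w\}$ and a class $\eta_2$. Let $\Gamma_1,B_1,\eta_1$ be as in Lemma~\ref{orderfour}, and put
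$$B=\Ind_{\Gamma_1}^\Gamma B_1\oplus\Ind_{\Gamma_2}^\Gamma B_2.$$
This module is $H^1$-trivial, by Mackey's formula and Shapiro's lemma. Shapiro's lemma also gives isomorphisms
$$H^1(\Gamma,\Lambda'\otimes B)\cong H^1(\Gamma_1,\Lambda'\otimes B_1)\oplus H^1(\Gamma_2,\Lambda'\otimes B_2),$$
functorial in the $\Gamma$-lattice $\Lambda'$. Apply Lemma~\ref{realize} to $\eta=(\eta_1,\eta_2)$ and $f=1-w$. We get a regular extension $k/k_0$ and a class $\xi\in H^1(k,T)$ with
$$(1-w)\xi=0\ \text{ and }\ 2\xi\neq0\ \text{ in }H^1(k,T),\qquad(1-w)\xi\neq0\ \text{ in }H^1(k,S_w).$$
The two inequalities hold because they hold after applying $\phi_*$.

By Lemma~\ref{twist}, the group ${}_\xi G(k)$ meets $X_w$ but not $X_{-1}$. In particular $t$ is $k$-real in ${}_\xi G$. Suppose that an involution $g\in{}_\xi G(k)$ inverts $t$. Then $g\in X_w$. The involutions in $X_w$ form finitely many cosets of $S_w$, each defined over $\Omega$ in $G_0$ and stable under conjugation by $T_0$. The coset containing $g$ is stable under the twisted Galois action. Since $k/k_0$ is regular, the absolute Galois group of $k$ still maps onto $\tilde\Gamma$. So this coset is stable under $\tilde\Gamma$. It descends to an $S_w$-torsor over $k_0$, and therefore equals $S_w\dot w$ for some $\dot w\in G(k_0)$. Lemma~\ref{twist} now gives $(1-w)\xi=0$ in $H^1(k,S_w)$, a contradiction.
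\end{pf}

\subsection{Orthogonal Groups over Local and Global Fields}

In type $D_{2m}$ there is an explicit example over familiar fields. Let $Q$ be a quaternion division algebra in characteristic not $2$, and let $i\in Q$ be a nonzero pure quaternion. A similitude $g$ of the skew-hermitian form $\langle i\rangle$ either commutes or anticommutes with $i$. In the first case it is proper, with multiplier $\Nrd(g)$. In the second it is improper, with multiplier $g^2$. A diagonal similitude of a diagonal form is proper if and only if it has an even number of improper entries (see \cite{qt}, Section 3.1).

\begin{proposition}\label{arith}
Let $k$ be a global field or a non-archimedean local field, of characteristic not $2$. For every even $n\geq4$, some adjoint $k$-group of type $D_n$ has a regular semisimple element which is $k$-real but not strongly $k$-real.
\end{proposition}
\begin{pf}
Choose a quaternion division algebra $Q$ and $a,b\in k^*$ such that $Q$ is split by each of $k(\sqrt a)$, $k(\sqrt b)$ and $k(\sqrt{ab})$. Over a local field any biquadratic extension will do. Over a global field, take $Q$ ramified at two finite places and use weak approximation. Choose pure quaternions $i_1=i_2$, $i_3$ and $i_4=\cdots=i_n$ with squares $ab$, $a$ and $b$ respectively. Let $G$ be the group of proper projective similitudes of $\langle i_1,\ldots,i_n\rangle$. Put
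$$t=\diag(1,-1,u_3,\ldots,u_n),$$
where the $u_r\in k(i_r)$ have norm $1$ and are in general position. Then $t$ is regular semisimple.

Let $j\neq0$ be a pure quaternion anticommuting with $i_3$ and $i_4$. Then $(a,j^2)=Q=(b,j^2)$, so $(ab,j^2)=0$. Hence some $h\in k(i_1)$ has norm $j^2$. The proper similitude $\diag(h,h,j,\ldots,j)$ inverts $t$.

Conversely, let $g$ be a similitude with multiplier $\nu$ such that $gtg^{-1}=\lambda t^{-1}$ for a scalar $\lambda$. Comparing eigenvalues gives $\lambda=1$ and $g=\diag(g_1,\ldots,g_n)$, where $g_r$ anticommutes with $i_r$ for $r\geq3$. Thus $g_3^2=\nu$ and $(a,\nu)=Q=(b,\nu)$. So $(ab,\nu)=0$, and $g_1$ cannot anticommute with $i_1$. Hence $g_1\bar g_1=\nu$. If $g^2$ were scalar, then $g_1^2=\nu=g_1\bar g_1$ and so $g_1\in k$. Then $\nu$ would be a square and $Q$ would be split.
\end{pf}

\section{Semisimple Elements in Groups of Type $F_4$ and $E_8$}

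By Corollary~\ref{allregular}, a counterexample in these types cannot be regular. We construct semisimple ones whose centralizer has a single pair of roots. Let $\Omega$ be an algebraically closed field of characteristic not $2$. Throughout this section
$$k=\Omega(u)((x))((y))((z)),\qquad b_0=1,\quad b_1=x,\quad b_2=y,\quad b_3=xy.$$
Note that $-1$ is a square in $k$. We use two elementary facts.

The field $k$ is henselian with value group $\ZZ^3$. Suppose that the entries of a diagonal quadratic form have distinct values modulo $2\ZZ^3$. Then every nonzero element it represents is one of these entries, up to a square.

If $S$ is a $k$-torus in a linear $k$-group $G$, then $\Z_G(t)=\Z_G(S)$ for some $t\in S(k)$. Indeed, it suffices that the distinct weights of $S$ in a faithful representation of $G$ take distinct values at $t$.

\subsection{Type $F_4$}

\begin{theorem}\label{f4}
Some $k$-group of type $F_4$ has a semisimple element which is $k$-real but not strongly $k$-real.
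\end{theorem}
\begin{pf}
Put $(c_1,c_2,c_3)=(u,u+1,u(u+1))$. No $c_i$ is a square, but $c_1c_2c_3$ is. By Tsen's theorem $\langle c_1,c_2,c_3\rangle$ is isotropic, so it is isometric to $\langle1,1,1\rangle$. Let
$$q=P_1\perp P_2\perp P_3\perp V,\qquad P_i=\langle zc_i,b_i\rangle,\qquad V=\langle zb_1,zb_2,zb_3\rangle.$$
Since $\langle z,z\rangle\cong\langle1,1\rangle$, we have $q\cong\langle1\rangle\perp(\langle1,x\rangle\otimes\langle1,y\rangle\otimes\langle1,z\rangle)$. So $q$ has determinant $1$ and split even Clifford algebra. Its class in $H^1(k,SO_9)$ therefore lifts to $H^1(k,Spin_9)$. The split group of type $F_4$ contains $Spin_9$. Twisting it by this lift, we get a group $G$ of type $F_4$ containing $Spin(q)$.

Let $S\subset Spin(q)$ be the torus of rank $3$ lying over $\prod SO(P_i)$. In the usual coordinates, the only roots of $G$ trivial on $S$ are $\pm e_4$. Hence $\Z_G(S)=S\cdot Spin(V)$. Choose $t\in S(k)$ with this centralizer.

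The subspace $\langle zc_1,zc_2,zc_3\rangle\perp V$ has dimension $6$ and square determinant. So the isometry which is $-1$ on it and $1$ on its orthogonal complement lifts to some $g_0\in Spin(q)(k)$. This element acts on each $P_i$ by a reflection, so it inverts $S$. Thus $t$ is $k$-real.

Suppose that an involution $g\in G(k)$ inverts $t$. Then $g\in g_0\Z_G(S)\subset Spin(q)$. It acts on each $P_i$ by a reflection, and on $V$ with determinant $-1$. So its $(-1)$-eigenspace $E$ has dimension $4$ or $6$. Since $g^2=(-1)^{\dim E/2}$ in $Spin(q)$, the dimension is $4$. Hence $E\cong\langle p_1,p_2,p_3,p\rangle$, where $p_i$ is represented by $P_i$ and $p$ by $V$. The spinor norm $p_1p_2p_3p$ must be a square.

Up to squares, $p_i\in\{zc_i,b_i\}$ and $p=zb_j$ for some $j\in\{1,2,3\}$. The exponent of $z$ shows that $p_i=zc_i$ for exactly one or three indices $i$. For three indices the product is $b_j$, up to squares. For one index $i$ it is $c_ib_ib_j$. Neither is a square, which is a contradiction.
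\end{pf}

\noindent{\bf Remark :} The element $t$ is also real, and not strongly real, in $Spin(q)(k)$. So the assertion on dimensions congruent to $1$ modulo $8$ in \cite{si}, Corollary 6.6, does not hold over all fields.

\subsection{Type $E_8$}

Let $\mathcal H\subset\FF_2^8$ be the extended Hamming code, that is, the space of affine functions on $\FF_2^3$. All its words have even weight. The $E_8$ lattice has eight orthogonal roots $\alpha_r$, $r\in\FF_2^3$, such that it consists of the vectors $\frac12\sum m_r\alpha_r$ with $m_r\in\ZZ$ and $(m_r\bmod2)\in\mathcal H$ (\cite{cs}, Chapter 5). So the split group of type $E_8$ contains $R_0=SL_2^8/\mathcal H$, where we view $\mathcal H$ as a subgroup of $\mu_2^8$. The cohomology sequences of
$$1\to\mu_2^8/\mathcal H\to R_0\to PGL_2^8\to1$$
and of its twists give the following two statements.

If $Q_r$ are quaternion algebras and $r\mapsto[Q_r]$ is an affine function, then some $k$-group of type $E_8$ contains $R=(\prod SL_1(Q_r))/\mathcal H$.

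A family $(q_r)\in\prod Q_r^*/k^*$ lifts to $R(k)$ if and only if $r\mapsto\Nrd(q_r)\in k^*/k^{*2}$ is an affine function.

\begin{theorem}\label{e8}
Some $k$-group of type $E_8$ has a semisimple element which is $k$-real but not strongly $k$-real.
\end{theorem}
\begin{pf}
Write $r=(v,\epsilon)\in\FF_2^2\times\FF_2$. Label the elements of $\FF_2^2$ by $0,1,2,3$, so that $v\mapsto b_v$ is a homomorphism to $k^*/k^{*2}$. Let $v\mapsto v'$ be a cyclic permutation of $1,2,3$. Put $Q_{(v,0)}=(x,y)$ and $Q_{(v,1)}=M_2(k)$ for all $v$, and let $G\supset R$ be as above. For $r\neq0$ choose anticommuting pure quaternions $i_r,j_r\in Q_r$ with
$$(i_r^2,\,j_r^2)=\begin{cases}(b_{v'},\,b_v)&\text{if }r=(v,0),\ v\neq0,\\(b_v,\,b_v)&\text{if }r=(v,1),\ v\neq0,\\(z,\,1)&\text{if }r=(0,1).\end{cases}$$
This is possible because $-1$ is a square.

Let $S\subset R$ be the image of the product of the norm one tori of the fields $k(i_r)$, $r\neq0$. The only roots of $G$ trivial on $S$ are $\pm\alpha_0$. So $\Z_G(S)=S\cdot SL_1(Q_0)$. Choose $t\in S(k)$ with this centralizer. The family with $q_0=1$ and $q_r=j_r$ for $r\neq0$ has norm function $(v,\epsilon)\mapsto b_v$. Hence it lifts to some $g_0\in R(k)$, which inverts $t$.

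Suppose that an involution $g\in G(k)$ inverts $t$. Then $g\in g_0\Z_G(S)\subset R$. Its image $(q_r)$ satisfies $q_r\in k(i_r)^*j_r$ for $r\neq0$. Lift $g$ to $(h_r)\in SL_2(\bar k)^8$. Then $(h_r^2)\in\mathcal H$, and $h_r^2=-1$ for the seven indices $r\neq0$. As weights are even, $h_0^2=-1$. Thus $q_0$ is a pure quaternion.

Let $f(r)\in k^*/k^{*2}$ be the class of $\Nrd(q_r)$. For $v\neq0$ we have
$$f(v,0)\in\{b_v,\,b_vb_{v'}\},\qquad f(v,1)\in\{1,b_v\},$$
and moreover $f(0,1)\in\{1,z\}$ and $m=f(0,0)\in\{b_1,b_2,b_3\}$. Since $f$ is affine, its product over any affine plane is $1$. The plane $\epsilon=1$ shows that $f(0,1)=1$. It also shows that either $f(v,1)=1$ for all $v$, or $f(v,1)=b_v$ for all $v$. The plane $\{0,v\}\times\FF_2$ then gives $m=f(v,0)f(v,1)$ for each $v\neq0$. In the first case $m\neq b_{v'}$ for every $v\neq0$. In the second case $m=b_{v'}$ for every $v\neq0$. Both are impossible.
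\end{pf}

\section{The Classification}

\subsection{The Types for which Real Implies Strongly Real}

Let $p$ be $0$ or a prime, and let $\Phi$ be an irreducible reduced root system. We identify $C_2$ with $B_2$ and $D_3$ with $A_3$. Call a class of elements {\bf good} for $(\Phi,p)$ if, for every field $k$ of characteristic $p$ and every adjoint $k$-group $G$ of type $\Phi$, all $k$-real elements of this class in $G(k)$ are strongly $k$-real.

\begin{theorem}\label{main}
\begin{enumerate}
\item For any $p$, the strongly regular elements are good if and only if $-1\in W$.
\item For $p\neq2$, the regular elements are good if and only if $\Phi$ has type $A_1$, $B_n$, $G_2$, $F_4$ or $E_8$. For $p=2$, they are good if and only if $-1\in W$. The same statements hold for the regular semisimple elements.
\item For $p\neq2$, the semisimple elements are good if and only if $\Phi$ has type $A_1$, $B_n$ or $G_2$.
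\end{enumerate}
\end{theorem}
\begin{pf}
Part 1 follows from Theorems~\ref{regular} and \ref{nominus}. Strongly regular elements are regular and semisimple. So none of the classes considered is good when $-1\notin W$. Corollary~\ref{allregular} then gives part 2 for $p=2$.

Let $p\neq2$. An adjoint group of type $A_1$ or $B_n$ is $SO(q)$ with $q$ of odd dimension. By Wonenburger (\cite{w}, Theorem 2), every element of $O(q)$ is a product of two involutions. Since $O(q)=SO(q)\times\{\pm1\}$, the same holds in $SO(q)$. So every class is good in these types.

In types $G_2$, $F_4$ and $E_8$ the regular elements are good, by Corollary~\ref{allregular}. The remaining types with $-1\in W$ are $C_n$ ($n\geq3$), $D_{2m}$ ($m\geq2$) and $E_7$. There the regular semisimple elements are not good, by Theorem~\ref{disconnected}. This proves part 2.

For part 3, only $G_2$, $F_4$ and $E_8$ remain. In type $G_2$, $k$-real semisimple elements are strongly $k$-real by \cite{st1}, Theorem 6.3. In types $F_4$ and $E_8$ the semisimple elements are not good, by Theorems~\ref{f4} and \ref{e8}.
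\end{pf}

\noindent{\bf Remark :} For $p\neq2,3$, Singh and Thakur show that all $k$-real elements in type $G_2$ are strongly $k$-real (\cite{st2}, Appendix). So for these $p$, the list in part 3 is also the list of types for which the class of all elements is good. We have not determined the analogue of part 3 for $p=2$.

\end{document}
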